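\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\1}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bc}{\boldsymbol{\cdot}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The Dual Yamada--Watanabe Theorem for SDEs with Jumps]{The Dual
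Yamada--Watanabe Theorem for stochastic equations driven by Poisson random
measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yamada--Watanabe Theorem; Poisson Random Measure; Joint Uniqueness;
Weak Uniqueness; Strong Uniqueness; Extremal Solution Measure}
\subjclass[2020]{60H10, 60G51, 60G57, 60H15}

\begin{abstract}
For stochastic equations driven by a Wiener process and a Poisson random
measure, we show that uniqueness in law of the solution forces uniqueness of the
joint law of solution and noise. Hence weak uniqueness and strong existence
imply pathwise uniqueness. This answers a question of Criens. The equation may
be infinite-dimensional, the noise may have fixed times of discontinuity, and
the coefficients need only be predictable. More generally, every extremal
solution measure determines the joint law, and extremality is necessary once the
noise contains an unused Brownian motion. The dual theorem extends to drivers
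whose law is locally equivalent to that of a semimartingale with independent
increments, but it fails for a one-dimensional continuous martingale driver.
\end{abstract}

\maketitle

\section{Introduction}

Yamada and Watanabe \cite{YW} proved that a Brownian stochastic differential
equation (SDE) with a weak solution and the strong (pathwise) uniqueness
property has a strong solution, which is unique in law. Jacod \cite{J80} found a
converse that is valid for general semimartingale drivers, see also
\cite{Eng,Kurtz}: given a strong solution, strong uniqueness follows from
\emph{weak joint uniqueness}, i.e.\ uniqueness of the joint law of the solution
and the driver. The \emph{dual Yamada--Watanabe theorem} asserts that uniqueness
of the law of the solution alone is enough. For Brownian SDEs it is due to
Cherny \cite{Cherny}, and there are several versions for infinite-dimensional
Wiener noise \cite{CR,Ond,Qiao,Reh,Tappe}.

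Much less is known in the presence of jumps. Criens \cite{Criens} proved the dual
theorem for
\begin{equation}\label{eq:L}
dX_t=b_t(X)\,dt+a_t(X)\,dL_t,\qquad X_0=x_0,
\end{equation}
when $X$ and $L$ are one-dimensional and $L$ is a quasi-left continuous
semimartingale with independent increments. He asked whether it also holds for
equations driven by a Poisson random measure $\mu$ with intensity $\nu$, such as
\begin{equation}\label{eq:P}
\begin{split}
dX_t=b_t(X)\,dt+\sigma_t(X)\,dW_t&+\int_{E_0}g(X,t,z)\,(\mu-\nu)(dt,dz)\\
&+\int_{E\setminus E_0}g(X,t,z)\,\mu(dt,dz),\qquad X_0=x_0.
\end{split}
\end{equation}
For such equations the classical direction has been studied in detail
\cite{BLP,BHO,FHK}, but we know of no earlier answer to this question.

The new difficulty is easy to describe. In the one-dimensional equation
\eqref{eq:L}, the solution reveals a jump of $L$ completely if $a_t(X)\neq0$,
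and not at all otherwise. The proof in \cite{Criens} uses that the revealed and
the hidden part of the noise never jump together. In \eqref{eq:P}, an atom
$(t,z)$ of $\mu$ is seen only through the value $g(X,t,z)$, so a single jump may
be partly revealed and partly hidden. The same happens in \eqref{eq:L} as soon
as $L$ has two components.

We answer the question affirmatively, and we remove the restrictions on the
dimension and on fixed times of discontinuity from the theorem of \cite{Criens}.
In the following statement all coefficients are arbitrary predictable
functionals of the path. The terminology is explained in
Section~\ref{sec:setting}.

\begin{theorem}\label{thm:intro}
Consider in $\R^d$ either the SDE \eqref{eq:P}, where $W$ is a finite or
infinite sequence of independent Brownian motions and $\mu$ is a Poisson random
measure with $\sigma$-finite intensity and standard Borel mark space $E$, or the
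SDE \eqref{eq:L}, where $L$ is any $\R^m$-valued semimartingale with independent
increments. Then weak uniqueness implies weak joint uniqueness, and the
following properties are equivalent:
\begin{enumerate}
\item[(i)] weak existence and strong uniqueness;
\item[(ii)] strong existence and weak uniqueness;
\item[(iii)] strong existence and weak joint uniqueness.
\end{enumerate}
\end{theorem}

We prove this for countable systems of equations on an abstract path space,
which also covers stochastic partial differential equations with jumps. We then
examine the two hypotheses that remain. First, weak uniqueness can be relaxed:
the law of a solution determines the joint law whenever it is \emph{extremal}
(Theorem~\ref{thm:main}), and this criterion is exact if the noise contains a
Brownian motion that does not enter the equation (Theorem~\ref{thm:converse}).
Second, it suffices that the increments of $L$ become independent after a
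locally equivalent change of measure. Some such assumption is needed: in
contrast to Jacod's theorem, the dual theorem is false for general
semimartingale drivers (Theorem~\ref{thm:dependent}).

Let us outline the proof. The arguments in \cite{Cherny,Criens} rebuild the
driver from $X$ and a second noise that is independent of $X$. We compute the
conditional law of the noise given $X$ instead. For a sufficiently rich family
of exponential martingales $\cE(Z)$ of the noise, we show that
\[
\E[\cE(Z)_\infty\,|\,X]=\cE(\widehat Z)_\infty(X),
\]
where $\widehat Z$ is an explicit martingale on the path space that depends only
on the law of $X$. The error term in the corresponding filtering equation is a
martingale with bounded jumps which is orthogonal to the revealed part of the
noise. If it were not zero, it would serve as a density for new solution
measures.

Several ingredients have classical sources. The link between extremality and
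orthogonal martingales goes back to Jacod and Yor \cite{JY}. Identifying a
filter by testing it against martingales of the observation is the method of
\cite{FKK}. Lemma~\ref{lem:lift} is a variant of the representation theorems in
\cite{EKL,KLS}; we prove it because we need one construction that works for many
measures at once. Changes of measure were already used to exploit weak
uniqueness in \cite{Criens,CR}. Our counterexample borrows the accumulating time
intervals of Tsirel'son's example \cite{Tsi}.

Our notation is that of \cite{JS}. Thus $H\bc M$ and $f*\mu$ are integral
processes, $\cE$ is the stochastic exponential, and a function of $(\omega,t,z)$
is called predictable if it is measurable for the product of the predictable and
the Borel $\sigma$-field. We set $h(y)\triangleq y\1_{\{|y|\le1\}}$ and
$h^*(y)\triangleq y-h(y)$. Convergence in probability, uniformly on compact time
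intervals, is abbreviated by ucp.

Section~\ref{sec:setting} contains the definitions and the general results. The
central one, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:proof}, and
the others in Section~\ref{sec:rest}.

\section{The Setting and Main Results}\label{sec:setting}

We begin with the noise. Fix a standard Borel space $E$ and a $\sigma$-finite
measure $\nu$ on $(0,\infty)\times E$ with $\nu(\{t\}\times E)\le1$ for all $t$.
Fix also a continuous increasing function $A$ with $A_0=0$, and locally
$dA$-integrable Borel functions $c^j\colon\R_+\to\R_+$, $j\in\N$. A \emph{noise}
on a filtered probability space is a pair $\xi=(W,\mu)$, where $\mu$ is an
integer-valued random measure with compensator $\nu$ and $W=(W^j)_{j\in\N}$
consists of continuous local martingales with
\[
W^j_0=0,\qquad \la W^i,W^j\ra=\1_{\{i=j\}}\,c^j\bc A .
\]
So $\mu$ is an extended Poisson random measure in the sense of \cite{JS}. It is
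an ordinary one if the countable set
\[
J\triangleq\{t>0:\nu(\{t\}\times E)>0\}
\]
is empty. We fix a sequence of sets of finite $\nu$-measure exhausting
$(0,\infty)\times E$ and regard $\mu$ as a random element of the space of
counting measures that are finite on these sets. Then $\xi$ takes values in a
standard Borel space.

For sequences $u,u'$ we write $(u,u')_t\triangleq\sum_jc^j_tu^ju'^j$ and
$\|u\|_t^2\triangleq(u,u)_t$. If $u$ is an $\R^\N$-valued predictable process
and $\|u\|^2\bc A$ is finite, then $u\bc W\triangleq\sum_ju^j\bc W^j$ is a
continuous local martingale with quadratic variation $\|u\|^2\bc A$.

The path space is a standard Borel space $(S,\cS)$ with a right-continuous
filtration $(\cS_t)_{t\ge0}$ that generates $\cS$. The initial condition
consists of an $\cS_0$-measurable map $\iota$ into a standard Borel space and a
probability measure $\pi$ on that space. For every $k\in\N$ we are given on $S$
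a real-valued c\`adl\`ag adapted process $Y^k$, an $\R^\N$-valued predictable
process $\sigma^k=(\sigma^{k,j})_{j\in\N}$, and a predictable function
$g^k\colon S\times\R_+\times E\to\R$. We study the system
\begin{equation}\label{eq:main}
Y^k(X)=\sigma^k(X)\bc W+h(g^k(X))*(\mu-\nu)+h^*(g^k(X))*\mu,\qquad k\in\N.
\end{equation}
Drift terms are part of $Y^k$. As usual, a solution is required to make the
integrals meaningful, i.e.\ to lie a.s.\ in the set where
\begin{equation}\label{eq:int}
\|\sigma^k\|^2\bc A_t+(1\wedge|g^k|^2)*\nu_t<\infty,\qquad k\in\N,\ t\in\R_+.
\end{equation}
Replacing $S$ by this measurable subset, we may and do assume that
\eqref{eq:int} holds on all of $S$.

\begin{definition}\label{def}
\begin{enumerate}
\item[(i)] A \emph{driving system} $(\B,\xi)$ is a filtered probability space
$\B=(\Omega,\cF,(\cF_t),P)$ satisfying the usual conditions, together with a
noise $\xi$.
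\item[(ii)] A \emph{solution process} on $(\B,\xi)$ is a map
$X\colon\Omega\to S$ that is $\cF_t/\cS_t$-measurable for all $t$, such that
$\iota(X)$ has law $\pi$ and \eqref{eq:main} holds. It is \emph{strong} if it is
adapted, in the same sense, to the usual augmentation of the filtration
generated by $\iota(X)$ and $\xi$. \emph{Weak (strong) existence} means that
some driving system carries a (strong) solution process.
\item[(iii)] \emph{Strong uniqueness} means that solution processes $X,X'$ on a
common driving system with $\iota(X)=\iota(X')$ a.s.\ are a.s.\ equal.
\item[(iv)] The laws of $X$ and of $(X,\xi)$ are called a \emph{solution
measure} and a \emph{joint solution measure}. \emph{Weak (joint) uniqueness}
means that any two (joint) solution measures coincide.
\item[(v)] A solution measure is \emph{extremal} if it is not the midpoint of
two distinct solution measures that agree on $\cS_0$.
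\end{enumerate}
\end{definition}

The set of solution measures is convex, as one sees by taking the disjoint union
of two driving systems. Its extreme points are extremal in the sense of (v).

\begin{remark}\label{rem:ex}
The following equations are of the form \eqref{eq:main}. In (a) and (b), $S$ is
the set of c\`adl\`ag paths $x$ in $\R^d$ along which the integrals exist,
$\iota(x)=x(0)$ and $\pi=\delta_{x_0}$. Superfluous components are set to zero.

(a) In \eqref{eq:P} the jump integrals exist when
$((|g|\wedge|g|^2)\1_{E_0}+(1\wedge|g|)\1_{E\setminus E_0})*\nu$ is finite. Let
$\sigma^k$ and $g^k$ be the rows of $\sigma$ and $g$, and take
\[
Y^k(x)=x^k-x^k(0)-\int_0^\cdot b^k_s(x)\,ds-\big(h(g^k(x))-g^k(x)\1_{E_0}\big)*\nu .
\]

(b) Let $L$ be an $\R^m$-valued semimartingale with independent increments (SII)
and $L_0=0$. We do not assume quasi-left continuity. The characteristics of $L$
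are deterministic \cite[Theorem II.4.15]{JS}. Write the second one as
$(O\operatorname{diag}(c^1,\dots,c^m)O^\top)\bc A$ with a Borel function $O$
taking values in the orthogonal matrices. Let $W\triangleq O^\top\bc L^c$ and
let $\mu$ be the jump measure of $L$. Then $(W,\mu)$ is a noise, and the
canonical representation \cite[Theorem II.2.34]{JS} recovers $L$ from it. If
$a^k$ is the $k$-th row of $a$, the existence of $a^k(X)\bc L$ is a condition on
the path of $X$ \cite[Theorem III.6.30]{JS}. This integral equals the right side
of \eqref{eq:main}, with $\sigma^k=a^kO$ and $g^k(x,t,z)=a^k_t(x)z$, plus its
first characteristic. The latter is a predictable functional of $X$
\cite[Lemma 3]{KS}, which we absorb into $Y^k$. This covers \eqref{eq:L}.

(c) An evolution equation in a Banach space, understood in the analytically weak
or the variational sense, is covered whenever it suffices to test it against
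countably many functionals. The $k$-th tested equation is rewritten as in (a),
and any required path regularity is built into $S$.
\end{remark}

Our central result is the following.

\begin{theorem}\label{thm:main}
Every extremal solution measure of \eqref{eq:main} is the first marginal of
exactly one joint solution measure. In particular, weak uniqueness implies weak
joint uniqueness.
\end{theorem}

\begin{corollary}\label{cor:dual}
Properties \textup{(i)--(iii)} of Theorem~\ref{thm:intro} are equivalent for the
system \eqref{eq:main}.
\end{corollary}

By Remark~\ref{rem:ex}, these two statements contain Theorem~\ref{thm:intro}.

\begin{remark}
Uniqueness in law is often known only within a class $\mathcal C$ of solution
measures, defined for instance by the finiteness of certain moments. Suppose
that $\mathcal C=\{Q\}$, and that the condition defining $\mathcal C$ passes to
solution measures with a bounded density. Then $Q$ is extremal, because
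$Q=(Q_1+Q_2)/2$ implies $Q_i\le2Q$. So the joint law is unique within the class.
For Brownian equations with singular drift, Krylov \cite{Krylov} adapts Cherny's
argument to one particular restricted class of solutions.
\end{remark}

If the noise is a fixed functional of the solution, then every solution measure
determines the joint law. A converse to Theorem~\ref{thm:main} therefore needs
some hidden noise. One Brownian motion is enough.

\begin{theorem}\label{thm:converse}
Assume that $c^1\bc A_t=t$ for all $t$ and $\sigma^{k,1}=0$ for all $k$. Then a
solution measure is the first marginal of exactly one joint solution measure if
and only if it is extremal.
\end{theorem}

Finally, consider \eqref{eq:L} for an $\R^m$-valued semimartingale $L$ with
$L_0=0$ and an arbitrary law $\Lambda$. A driving system is now a filtered space
with an adapted process $L$ of law $\Lambda$ that is \emph{compatible}: every
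martingale of the augmented natural filtration of $L$ is an
$(\cF_t)$-martingale, cf.\ \cite{Kurtz}. For SIIs this is the previous notion.
The rest of Definition~\ref{def} applies with $L$ in place of $\xi$. Two laws on
the Skorokhod space are \emph{locally equivalent} if they are equivalent on each
$\sigma$-field of the canonical filtration.

\begin{theorem}\label{thm:dependent}
\begin{enumerate}
\item[(a)] If $\Lambda$ is locally equivalent to the law of an SII, then weak
uniqueness for \eqref{eq:L} implies weak joint uniqueness. Together with strong
existence, it implies strong uniqueness.
\item[(b)] For every $\delta>0$ there are a real-valued continuous martingale
$L$ with $1\le d\la L\ra_t/dt\le1+\delta$ and a predictable coefficient $a$ with
values in $\{-1,0,1\}$ such that
\[
dX_t=a_t(X)\,dL_t,\qquad X_0=0,
\]
satisfies strong existence and weak uniqueness, but neither strong uniqueness
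nor weak joint uniqueness.
\end{enumerate}
\end{theorem}

Part (a) applies, for example, to a Brownian motion with a bounded
path-dependent drift, and to a counting process whose path-dependent intensity
is bounded above and away from zero.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume that
\begin{equation}\label{eq:one}
\nu(\{t\}\times E)=1,\qquad t\in J.
\end{equation}
Indeed, add a point $\partial$ to $E$ and set $g^k(\cdot,\cdot,\partial)=0$. For
$t\in J$, give $(t,\partial)$ the $\nu$-mass $1-\nu(\{t\}\times E)$ and the
$\mu$-mass $1-\mu(\{t\}\times E)$. This is a one-to-one correspondence between
noises, and it does not change \eqref{eq:main}. Under \eqref{eq:one}, $\mu$ has
a.s.\ exactly one atom at each time in $J$.

Fix a solution measure $Q$ and complete $(\cS_t)$ with respect to $Q$.
Extremality will be used only in Step 4.

\medskip\noindent
\emph{Step 1: The revealed jumps.}
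Let $g\triangleq(g^k)_{k\in\N}$ and
\[
V\triangleq\{(x,t,z):t\in J\text{ or }g(x,t,z)\ne0\}.
\]
For a function $f$ on $S\times\R_+\times\R^\N$ put
$f^g(x,t,z)\triangleq\1_V(x,t,z)f(x,t,g(x,t,z))$. We usually suppress $x$. On
$S$ define the optional process $\gamma=(\gamma^k)_{k\in\N}$ by
\[
\gamma^k_t\triangleq\Delta Y^k_t+\int h(g^k(t,z))\,\nu(\{t\}\times dz),
\]
and define two random measures $\kappa$ and $\lambda$ on $\R_+\times\R^\N$ by
\[
\kappa\triangleq\sum_{s>0}\1_{\{s\in J\text{ or }\gamma_s\neq0\}}\delta_{(s,\gamma_s)},
\qquad f*\lambda\triangleq f^g*\nu\quad(f\ge0).
\]
The first is optional and integer-valued, and the second is predictable. If $X$
is a solution process, taking jumps in \eqref{eq:main} gives
$\gamma_t(X)=\int g(X,t,z)\,\mu(\{t\}\times dz)$. Hence
\begin{equation}\label{eq:pull}
(f*\kappa)(X)=f^g(X)*\mu .
\end{equation}

There are predictable sets $G_n\uparrow S\times\R_+\times\R^\N$ such that each
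$\1_{G_n}*\lambda_\infty$ is bounded. To see this, let
$T_{k,l}\triangleq\inf\{t:(1\wedge|g^k|^2)*\nu_t\ge l\}$. By \eqref{eq:int}, the
countably many sets
\[
\{t=s\}\ (s\in J),\qquad\{t\notin J,\ y=0\},\qquad
\{t\le T_{k,l},\ |y^k|>1/l\}\ (k,l\in\N)
\]
cover the whole space. Their $\lambda$-masses are at most $1$, $0$ and
$l^2(l+1)$, so finite unions of them will do. We call $f$ \emph{elementary} if
it is real-valued, bounded, predictable and zero outside some $G_n$.

By \eqref{eq:pull}, $\E^Q[f*\kappa_\infty]=\E^Q[f*\lambda_\infty]$ for
predictable $f\ge0$. So $\lambda$ is the $Q$-compensator of $\kappa$. Recall
from \cite[Theorem II.1.33]{JS} that, for locally square integrable integrals,
\begin{equation}\label{eq:bracket}
\la\psi*(\mu-\nu),\psi'*(\mu-\nu)\ra
=(\psi\psi')*\nu-\sum_{s\le\cdot}\int\psi\,\nu(\{s\}\times dz)\int\psi'\,\nu(\{s\}\times dz),
\end{equation}
and likewise for $(\kappa,\lambda)$. Let $f_{k,n}\triangleq h(y^k)\1_{G_n}$. The
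process $h(y^k)^2*\lambda=h(g^k)^2*\nu$ is locally bounded. Hence
\eqref{eq:bracket} and dominated convergence give the ucp limits
\begin{equation}\label{eq:approx}
\begin{split}
h(y^k)*(\kappa-\lambda)&=\lim_n\,(f_{k,n}*\kappa-f_{k,n}*\lambda),\\
h(g^k(X))*(\mu-\nu)&=\lim_n\,(f_{k,n}^g(X)*\mu-f_{k,n}^g(X)*\nu).
\end{split}
\end{equation}
The first holds under $Q$. The second holds for any adapted $X$ on any driving
system.

We also need the distribution of a mark $z$ given its image $y=g(t,z)$. Consider
\[
Q(dx)\,\1_V(x,t,z)\,\delta_{g(x,t,z)}(dy)\,\nu(dt,dz)
\]
as a measure on the predictable subsets of $S\times\R_+\times\R^\N\times E$. Its
$(x,t,y)$-marginal $Q(dx)\lambda(x;dt,dy)$ is finite on each $G_n$. Since $E$ is
standard Borel, the measure can be disintegrated with respect to this marginal
\cite[Theorem 6.3]{Kal}. This yields a predictable probability kernel
$q(x,t,y;dz)$ such that, $Q$-a.s.,
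\begin{equation}\label{eq:disint}
\lambda(dt,dy)\,q(t,y;dz)=\1_V(t,z)\,\delta_{g(t,z)}(dy)\,\nu(dt,dz).
\end{equation}
Indeed, both sides are predictable random measures that induce the same
$\sigma$-finite measure on the predictable sets, so they agree a.s.\ by the
uniqueness in \cite[Theorem II.1.8]{JS}. For a function $\psi$ of $(t,z)$,
possibly random, we write
\[
\bar\psi(t,y)\triangleq\int\psi(t,z)\,q(t,y;dz).
\]

\medskip\noindent
\emph{Step 2: The revealed continuous martingales.}
On $(S,Q)$ set
\begin{equation}\label{eq:C}
C^k\triangleq Y^k-h(y^k)*(\kappa-\lambda)-h^*(y^k)*\kappa .
\end{equation}
By \eqref{eq:pull} and \eqref{eq:approx}, $C^k(X)=\sigma^k(X)\bc W$ for every
solution process $X$ whose law is absolutely continuous with respect to $Q$.
Take $X$ with law $Q$ and localize with the hitting times of
$\|\sigma^k\|^2\bc A$, which are stopping times on $S$. This shows that the
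$C^k$ are continuous local $Q$-martingales with
$\la C^k,C^l\ra=(\sigma^k,\sigma^l)\bc A$.

We redefine $\sigma^k$ to be zero on the $dA$-null set where
$\|\sigma^k\|=\infty$ and apply the Gram--Schmidt procedure at each $(x,t)$:
\[
r^k\triangleq\sigma^k-\sum_{l<k}(\sigma^k,e^l)e^l,\qquad
e^k\triangleq\1_{\{\|r^k\|>0\}}\,r^k/\|r^k\| .
\]
The $e^k$ are predictable and pairwise orthogonal, and each is zero or of norm
one. Moreover, $e^k=\sum_{l\le k}u^{kl}\sigma^l$ with real-valued predictable
$u^{kl}$. Define, as a ucp limit under $Q$,
\[
N^k\triangleq\lim_n\sum_{l\le k}\big(u^{kl}\1_{\{\max_{i\le k}|u^{ki}|\le n\}}\big)\bc C^l .
\]
Then $N^k(X)=e^k(X)\bc W$ for all $X$ as above, and the $N^k$ are continuous
$Q$-martingales with
\begin{equation}\label{eq:N}
\la N^k,N^l\ra=(e^k,e^l)\bc A,\qquad C^k=\sum_{l\le k}(\sigma^k,e^l)\bc N^l .
\end{equation}

Let $\cM$ be the set of all processes
\[
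M=H\bc N^k\qquad\text{or}\qquad M=f*\kappa-f*\lambda,
\]
where $f$ is elementary and $H$ is real-valued, bounded, predictable and zero
after some deterministic time. These are $L^2$-bounded $Q$-martingales, and
$\cM$ is stable under stopping. For $X$ as above we have, respectively,
\begin{equation}\label{eq:MX}
M(X)=(He^k)(X)\bc W\qquad\text{or}\qquad M(X)=f^g(X)*(\mu-\nu).
\end{equation}
In particular, $M(X)$ is an $L^2$-bounded martingale on the driving system.

We call a probability measure $Q'\ll Q$ \emph{admissible} if
\[
\tfrac12\le dQ'/dQ\le\tfrac32,\qquad Q'\circ\iota^{-1}=\pi,\qquad
\E^{Q'}[M_\infty]=0\ \text{ for all }M\in\cM .
\]
By \eqref{eq:MX}, every solution measure that satisfies the density bound is
admissible. The next lemma gives the converse. We postpone its proof to the end
of the section.

\begin{lemma}\label{lem:lift}
There are a probability space $(\Omega^o,\cF^o,P^o)$ and, on the completed
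product $S\times\Omega^o$, a filtration $(\wt\cF_t)$ and a pair
$\wt\xi=(\wt W,\wt\mu)$ with the following properties.
\begin{enumerate}
\item[(i)] For every admissible $Q'$, they form a driving system under
$Q'\otimes P^o$, and the projection onto $S$ is a solution process. In
particular, $Q'$ is a solution measure.
\item[(ii)] For $s<t$ we have $\wt\cF_s\subseteq\cS_t\otimes\cF^o$ up to null
sets.
\item[(iii)] If $\sigma^{k,1}=0$ for all $k$, then $\wt W^1$ depends only on the
second coordinate.
\end{enumerate}
\end{lemma}

\noindent
\emph{Step 3: Exponentials of the noise.}
Let $X$ be any solution process with law $Q$, on a driving system
$(\B,(W,\mu))$. Take a deterministic step function
$\alpha\colon\R_+\to\R^\N$ with compact support and finitely many non-zero
coordinates. Take also a bounded Borel function $\varphi\ge0$ on $\R_+\times E$
with $\nu(\varphi>0)<\infty$. Define
\[
w_t\triangleq\begin{cases}\int e^{-\varphi(t,z)}\nu(\{t\}\times dz),&t\in J,\\
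1,&t\notin J,\end{cases}
\qquad v(t,z)\triangleq\frac{e^{-\varphi(t,z)}}{w_t}-1 .
\]
We have $e^{-\sup\varphi}\le w\le1$ and $\sum_t(1-w_t)\le\nu(\varphi>0)$. Hence
$v$ is bounded and $\nu$-integrable. Moreover,
$\int v(t,z)\,\nu(\{t\}\times dz)=0$ for all $t$. Put
\[
Z\triangleq i\,\alpha\bc W+v*(\mu-\nu).
\]
By the Dol\'eans-Dade formula,
\begin{equation}\label{eq:exp}
\cE(Z)_t=\chi_t\exp(i\,\alpha\bc W_t-\varphi*\mu_t),\qquad
\chi_t\triangleq e^{\frac12\|\alpha\|^2\bc A_t-v*\nu_t}\prod_{s\le t}w_s^{-1}.
\end{equation}
The function $\chi$ is deterministic and bounded, with $\chi_\infty>0$. Thus
$\cE(Z)$ is a bounded martingale.

Its counterpart on $(S,Q)$ is built from
\[
\widehat Z\triangleq i\sum_k(\alpha,e^k)\bc N^k+\bar v*(\kappa-\lambda).
\]
The series converges in $L^2$ by Bessel's inequality. The function $\bar v$ is
bounded, and $|\bar v|*\lambda\le|v|*\nu$ by \eqref{eq:disint}. So $\widehat Z$
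is an $L^2$-bounded $Q$-martingale with bounded jumps. It is defined in terms of
$Q$, $\alpha$ and $\varphi$, without reference to the driving system. We claim
that
\begin{equation}\label{eq:key}
\la Z,M(X)\ra=\la\widehat Z,M\ra(X),\qquad M\in\cM .
\end{equation}
For $M=H\bc N^k$, both sides equal $i\,(H(\alpha,e^k))(X)\bc A$. Now let
$M=f*\kappa-f*\lambda$. Since $V$ contains $S\times J\times E$,
\eqref{eq:disint} gives
\[
\int\bar v(t,y)\,\lambda(\{t\}\times dy)=\int v(t,z)\,\nu(\{t\}\times dz)=0
\quad\text{for all }t.
\]
Hence the sum in \eqref{eq:bracket} vanishes for both brackets. The two sides of
\eqref{eq:key} are therefore $(vf^g(X))*\nu$ and $((\bar vf)*\lambda)(X)$, and
these agree by \eqref{eq:disint}.

\medskip\noindent
\emph{Step 4: The conditional law of the noise.}
Let $D$ be the bounded c\`adl\`ag $Q$-martingale on $S$ with
$D_\infty(X)=\E[\cE(Z)_\infty|X]$. Since $X^{-1}(\cS_0)\subseteq\cF_0$, we have
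$D_0=1$. Take $M\in\cM$ and set $R\triangleq\la\widehat Z,M\ra$, a predictable
process of integrable variation. For such a process and any bounded martingale
$U$ one has $\E[U_\infty R_\infty]=\E[U_-\bc R_\infty]$, see
\cite[Lemma I.3.12]{JS}. We use \eqref{eq:key}, and then this fact first on $\B$
and next on $S$:
\begin{align*}
\E^Q[D_\infty M_\infty]
&=\E[\cE(Z)_\infty M_\infty(X)]
=\E[\cE(Z)_-\bc R(X)_\infty]
=\E[\cE(Z)_\infty R_\infty(X)]\\
&=\E^Q[D_\infty R_\infty]
=\E^Q[D_-\bc R_\infty]
=\E^Q[(D_-\bc\widehat Z)_\infty M_\infty].
\end{align*}
Let $K$ be the real or the imaginary part of $D-1-D_-\bc\widehat Z$. Then $K$ is
an $L^2$-bounded $Q$-martingale with bounded jumps, $K_0=0$, and
$\E^Q[K_\infty M_\infty]=0$ for all $M\in\cM$.

Fix $n\in\N$ and let $T\triangleq\inf\{t:|K_t|\ge n\}$. As $K_T$ is bounded,
there is an $\varepsilon>0$ with $\varepsilon|K_T|\le1/2$. As $\cM$ is stable
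under stopping,
\[
\E^Q[K_TM_\infty]=\E^Q[K_TM_T]=\E^Q[K_\infty M_T]=0,\qquad M\in\cM .
\]
Consequently, the measures $Q^\pm\triangleq(1\pm\varepsilon K_T)\,Q$, which
agree with $Q$ on $\cS_0$, are admissible. By Lemma~\ref{lem:lift} they are
solution measures, and their midpoint is $Q$.

Now assume that $Q$ is extremal. Then $K_T=0$, and since $n$ is arbitrary,
$K=0$. Thus $D=1+D_-\bc\widehat Z$, which means that $D=\cE(\widehat Z)$. In
view of \eqref{eq:exp},
\begin{equation}\label{eq:cond}
\E\big[\exp(i\,\alpha\bc W_\infty-\varphi*\mu_\infty)\,\big|\,X\big]
=\chi_\infty^{-1}\,\cE(\widehat Z)_\infty(X).
\end{equation}
For $F\in\cS$, this formula expresses the Fourier--Laplace transforms of all
finite-dimensional marginals of the measure $P(X\in F,\ \xi\in\cdot\,)$ in terms
of $Q$ alone. Hence $Q$ determines the law of $(X,\xi)$. Finally, under weak
uniqueness any solution measure is extremal. This proves
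Theorem~\ref{thm:main}.\qed

\medskip\noindent
\emph{Proof of Lemma \ref{lem:lift}. Step 1: The space.}
Let $(\Omega^o,\cF^o,P^o)$ carry a noise $(W^o,\mu^o)$ for a filtration
$(\cF^o_t)$, and independent uniform variables $\theta_1,\theta_2,\dots$ on
$[0,1]$ that are independent of $\cF^o_\infty$. Let $(\tau_n)$ be stopping times
on $S$ with disjoint graphs that exhaust the thin set
$\{t\in J\text{ or }\gamma_t\ne0\}$. We take for $(\wt\cF_t)$ the usual
augmentation, under $Q\otimes P^o$, of
\[
(\cS_t\otimes\cF^o_t)\vee\sigma(\theta_n\1_{\{\tau_n\le t\}},\,n\in\N).
\]
Then (ii) holds. Fix an admissible $Q'$ and work under
$P'\triangleq Q'\otimes P^o$, with expectation $\E'$. All these measures are
equivalent, so the objects constructed below do not depend on $Q'$, and
\eqref{eq:disint}, \eqref{eq:N} and the first limit in \eqref{eq:approx} remain
valid.

In the definition of $\cM$, the integrands may be multiplied by $\1_F\1_{(s,t]}$
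with $F\in\cS_s$. Admissibility therefore shows that all $N^k$ and all $M\in\cM$
are $Q'$-martingales. By independence, $(\cS_t)$-martingales,
$(\cF^o_t)$-martingales and products of one of each kind are
$(\wt\cF_t)$-martingales. Hence, on the product space, the $N^k$ are
martingales, $\lambda$ is the compensator of $\kappa$, $(W^o,\mu^o)$ is a noise,
and $\la N^k,W^{o,j}\ra=0$.

\medskip\noindent
\emph{Step 2: The continuous part.}
Let $p^{jk}\triangleq c^je^{k,j}$. This is the inner product of $e^k$ with the
$j$-th unit sequence, so $\sum_k(p^{jk})^2\le c^j$. The martingales
$U^k\triangleq N^k-e^k\bc W^o$ satisfy
\[
\la U^k,U^l\ra=2(e^k,e^l)\bc A,\qquad\la W^{o,j},U^k\ra=-p^{jk}\bc A .
\]
Thus the series in
\[
\wt W^j\triangleq W^{o,j}+\sum_kp^{jk}\bc U^k
\]
converges in $L^2$ on compact time intervals, and
\[
\la\wt W^i,\wt W^j\ra
=\Big(\1_{\{i=j\}}c^j-2\sum_kp^{ik}p^{jk}+2\sum_kp^{ik}p^{jk}\Big)\bc A
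=\1_{\{i=j\}}c^j\bc A .
\]
Further, $\la\wt W^j,N^k\ra=p^{jk}\bc A$, and \eqref{eq:N} gives
$\la\wt W^j,C^k\ra=(c^j\sigma^{k,j})\bc A$. So $\la C^k\ra$,
$\la\sigma^k\bc\wt W\ra$ and $\la\sigma^k\bc\wt W,C^k\ra$ all equal
$\|\sigma^k\|^2\bc A$. It follows that
\begin{equation}\label{eq:CW}
C^k=\sigma^k\bc\wt W .
\end{equation}
If $\sigma^{k,1}=0$ for all $k$, then $p^{1k}=0$ for all $k$ and
$\wt W^1=W^{o,1}$. This is (iii).

\medskip\noindent
\emph{Step 3: The jumps.}
By \cite[Lemma 3.22]{Kal} there is a predictable $E$-valued function
$\phi(x,t,y,\theta)$ such that $\phi(x,t,y,\cdot)$ maps the uniform distribution
to $q(x,t,y;\cdot)$. On $\{\tau_n<\infty\}$ let
$\zeta_n\triangleq\phi(\tau_n,\gamma_{\tau_n},\theta_n)$, which is
$\wt\cF_{\tau_n}$-measurable. Define the optional random measures
\[
\mu'\triangleq\sum_n\1_{\{\tau_n<\infty\}}\delta_{(\tau_n,\zeta_n)},\qquad
\wt\mu\triangleq\mu'+\1_{V^c}\,\mu^o .
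\]
The measure $\1_{V^c}\mu^o$ has no atoms at times in $J$. At a fixed time
outside $J$, $\mu^o$ has a.s.\ no atom, and the $\tau_n$ are independent of
$\mu^o$. So the two summands a.s.\ never charge the same time, and $\wt\mu$ is
an integer-valued random measure.

On $\{t<\tau_n\}$ the variable $\theta_n\1_{\{\tau_n\le t\}}$ vanishes. Hence,
up to null sets, $\wt\cF_{\tau_n-}$ is contained in
\[
\mathcal H_n\triangleq(\cS\otimes\cF^o_\infty)\vee\sigma(\theta_l,\,l\neq n),
\]
and $\theta_n$ is independent of $\mathcal H_n$. Let $\psi\ge0$ be an
$(\wt\cF_t)$-predictable function. On $\{\tau_n<\infty\}$, the random function
$\psi(\tau_n,\cdot)$ is $\wt\cF_{\tau_n-}\otimes\mathcal B(E)$-measurable.
Conditioning the $n$-th term on $\mathcal H_n$ and using \eqref{eq:disint}, we
obtain
\[
\E'[\psi*\mu'_\infty]=\E'[\bar\psi*\kappa_\infty]=\E'[\bar\psi*\lambda_\infty]
=\E'[(\psi\1_V)*\nu_\infty].
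\]
So $\mu'$ has compensator $\1_V\nu$. As $V$ is predictable, $\1_{V^c}\mu^o$ has
compensator $\1_{V^c}\nu$. Therefore $\wt\mu$ has compensator $\nu$, and
$\wt\xi$ is a noise.

The same conditioning and \eqref{eq:disint} yield
\[
\sum_nP'\big(\tau_n<\infty,\ g(\tau_n,\zeta_n)\ne\gamma_{\tau_n}\big)
=\E'\Big[\int q\big(t,y;\{z:g(t,z)\ne y\}\big)\,\lambda(dt,dy)\Big]=0 .
\]
Thus the atoms of $\mu'$ lie in $V$, and $g$ maps them to the atoms of $\kappa$.
In other words, $f^g*\wt\mu=f*\kappa$. Together with \eqref{eq:approx}, this
gives
\[
h^*(g^k)*\wt\mu=h^*(y^k)*\kappa,\qquad
h(g^k)*(\wt\mu-\nu)=h(y^k)*(\kappa-\lambda).
\]
Inserting these identities and \eqref{eq:CW} into \eqref{eq:C}, we see that the
projection onto $S$ solves \eqref{eq:main}. This proves (i).\qed

\section{Proofs of the Remaining Results}\label{sec:rest}

We will use that the defining properties of a noise amount to the martingale
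property of the processes
\begin{equation}\label{eq:marts}
W^j,\qquad W^iW^j-\1_{\{i=j\}}c^j\bc A,\qquad
\1_\Gamma*\mu-\1_\Gamma*\nu\quad(\nu(\Gamma)<\infty).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
Theorem~\ref{thm:main} gives (ii) $\Leftrightarrow$ (iii). The equivalence of
(i) and (iii) follows by the classical argument \cite{YW,J80,Kurtz}, which we
recall for our setting. Write $\eta\triangleq(\iota(X),\xi)$.

Assume (iii). A strong solution satisfies $X=\Phi(\eta)$ a.s.\ for a measurable
map $\Phi$. By weak joint uniqueness, every solution process satisfies the same
identity. This gives (i).

Assume (i). Let $\eta^{\le t}$ consist of $\iota(X)$ and the noise up to time
$t$. Let $\xi^{>t}$ consist of the increments of $W$ after $t$ and the
restriction of $\mu$ to $(t,\infty)\times E$. Since the processes \eqref{eq:exp}
are martingales, $\xi^{>t}$ is independent of $\cF_t$, and $\eta$ has the same
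law for all solutions. Given two solutions, let $p_1(\eta;dx)$ and
$p_2(\eta;dx)$ be their conditional laws given $\eta$. For $F\in\cS_t$, the
independence shows that $p_i(\eta;F)$ is a.s.\ a function of $\eta^{\le t}$.

Now sample $\eta$, and then $X^1$ and $X^2$ conditionally independently from
$p_1(\eta;\cdot)$ and $p_2(\eta;\cdot)$. Then $\xi^{>t}$ is independent of the
$\sigma$-field generated by $\eta^{\le t}$ and the events $\{X^i\in F\}$,
$F\in\cS_t$, $i=1,2$. So the processes \eqref{eq:marts} are martingales for this
filtration and for its usual augmentation, and we obtain a driving system. Both
$X^i$ solve \eqref{eq:main} on it. Indeed, the integrals are limits in
probability of measurable functions of $(X^i,\xi)$, so the validity of the
equation depends only on the law of this pair. As $\iota(X^1)=\iota(X^2)$,
strong uniqueness gives $X^1=X^2$. Hence $p_1(\eta;\cdot)$ and $p_2(\eta;\cdot)$
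are a.s.\ the same Dirac measure, and weak joint uniqueness holds. The solution
is strong, because $\1_F(X^1)=p_1(\eta;F)$ is a.s.\ a function of $\eta^{\le t}$
for $F\in\cS_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
One direction is Theorem~\ref{thm:main}. For the other, let $Q=(Q_1+Q_2)/2$ with
distinct solution measures $Q_1,Q_2$ that agree on $\cS_0$. We use the objects
of Section~\ref{sec:proof} for this $Q$. The solution measure $(Q+Q_1)/2$ is
admissible. Write its density process as $1+K$. Then $K_0=0$, $|K|\le1/2$ and
$Q(K_\infty\neq0)>0$. By right-continuity there is a $t>0$ with
$Q(K_t\ne K_\infty)>0$. For $M\in\cM$,
\[
\E^Q[(K_\infty-K_t)M_\infty]=\E^Q[K_\infty M_\infty]-\E^Q[K_\infty M_t]=0 .
\]
Hence the measures $Q^\pm\triangleq(1\pm(K_\infty-K_t)/2)\,Q$ are admissible.
They differ from $Q$, but agree with it on $\cS_t$.

Let $s\triangleq t/2$. By Lemma~\ref{lem:lift}, the measures
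$P^\pm\triangleq Q^\pm\otimes P^o$ agree on $\wt\cF_s$. The event
$F\triangleq\{\wt W^1_s>0\}$ belongs to $\wt\cF_s$, depends only on the second
coordinate and has probability $1/2$. Set
\[
P^*\triangleq\1_F\,P^++\1_{F^c}\,P^- .
\]
A process that is a martingale under both $P^+$ and $P^-$ is a $P^*$-martingale,
as one checks separately on $[0,s]$ and $[s,\infty)$. By \eqref{eq:marts},
$\wt\xi$ is a noise under $P^*$. Since $P^*\sim P^+$, the projection $X$ onto
$S$ is still a solution process. Its law is $(Q^++Q^-)/2=Q$. The conditional law
of $X$ given $F$ is $Q^+$ under $P^*$, whereas it is $Q$ under $Q\otimes P^o$.
We have found two different joint solution measures with first marginal $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dependent}]
(a) Let $\Lambda_0$ be the law of the SII, and let $\rho>0$ be the density
process of $\Lambda$ with respect to $\Lambda_0$. Let $R$ be a joint solution
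measure for $\Lambda_0$, realized on the Skorokhod space of $(X,L)$. By
compatibility, $\rho(L)$ is an $R$-martingale. So the measures $\rho_t(L)\,R$,
restricted to the events up to time $t$, are consistent. They extend to a
probability measure $R^\rho$ on the Skorokhod space, which is locally equivalent
to $R$.

Under $R^\rho$ the driver has law $\Lambda$. It is compatible: if $U$ is a
$\Lambda$-martingale, then $U\rho$ is a $\Lambda_0$-martingale, so $(U\rho)(L)$
is an $R$-martingale and $U(L)$ is an $R^\rho$-martingale. Stochastic integrals
are invariant under locally equivalent changes of measure. Hence $R^\rho$ is a
joint solution measure for $\Lambda$. The same argument with $1/\rho$ shows that
$R\mapsto R^\rho$ is a bijection between the joint solution measures for
$\Lambda_0$ and those for $\Lambda$. By Theorem~\ref{thm:main}, it therefore
suffices to deduce weak uniqueness for $\Lambda_0$ from weak uniqueness for
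$\Lambda$.

Let $Q_1,Q_2$ be solution measures for $\Lambda_0$. Put
$Q\triangleq(Q_1+Q_2)/2$ and $Q'\triangleq(Q+Q_1)/2$. Both are admissible with
respect to $Q$. By Lemma~\ref{lem:lift} and Remark~\ref{rem:ex}(b), a single
process $\wt L$ on $S\times\Omega^o$ drives the projection onto $S$ under both
$Q\otimes P^o$ and $Q'\otimes P^o$. The function
\[
\bar\rho_t(x)\triangleq\int\rho_t\big(\wt L(x,\omega^o)\big)\,P^o(d\omega^o)
\]
is $Q$-a.s.\ finite and strictly positive. By Lemma~\ref{lem:lift}(ii) and the
right-continuity of $(\cS_t)$, it is $\cS_t$-measurable up to null sets.
Applying $R\mapsto R^\rho$ to the two joint laws, we obtain solution measures
for $\Lambda$ whose restrictions to $\cS_t$ are $\bar\rho_t\,Q$ and
$\bar\rho_t\,Q'$. They coincide by assumption. Hence $Q=Q'$ on every $\cS_t$,
and so $Q_1=Q_2$.

If, in addition, there is a strong solution $X=\Phi(L)$, then weak joint
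uniqueness forces every solution to equal $\Phi(L)$. This is strong uniqueness.

\smallskip
(b) For $n\in\N$ let
\[
I_n\triangleq(4^{-n},2\cdot4^{-n}],\qquad I_n'\triangleq(2\cdot4^{-n},4^{-n+1}],
\qquad I\triangleq\bigcup_nI_n .
\]
For a path $x$, let $\varepsilon_n(x)\in\{-1,1\}$ be the sign of its increment
over $I_n$, with $\operatorname{sgn}0\triangleq1$. Since $I_{n+1}$ precedes
$I_n$, the coefficient
\[
a_t(x)\triangleq\sum_n\1_{I_n}(t)\,\varepsilon_{n+1}(x)
\]
is predictable. Let $B$ be a Brownian motion in its augmented natural
filtration, and set $L\triangleq\beta\bc B$, where
\[
\beta_t\triangleq\begin{cases}
\varepsilon_{n+1}(B),&t\in I_n,\\
(1+\delta\,\1_{\{\varepsilon_n(B)=1\}})^{1/2},&t\in I_n',\\
1,&\text{otherwise.}\end{cases}
\]
Then $L$ is a continuous martingale with $1\le d\la L\ra_t/dt\le1+\delta$. The
right derivative of $\la L\ra$ at the left endpoint of $I_n'$ reveals
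$\varepsilon_n(B)$. So $\beta$ is predictable for the augmented natural
filtration of $L$. As $B=\beta^{-1}\bc L$, this filtration is that of $B$. In
particular, we have a driving system.

Let $X\triangleq\1_I\bc B$. Almost surely
$\varepsilon_n(\pm X)=\pm\varepsilon_n(B)$ for all $n$, and therefore
\[
a(\pm X)\bc L=\pm\1_I\bc B=\pm X .
\]
Thus $X$ and $-X$ are distinct strong solutions on the same driving system.
Their joint laws with $L$ differ as well. Indeed, the event that $\la L\ra$ has
slope $1+\delta$ on $I_1'$ coincides a.s.\ with $\{\varepsilon_1(X)=1\}$ and
with $\{\varepsilon_1(-X)=-1\}$.

It remains to check weak uniqueness. On any driving system for this law,
compatibility makes $L$ a continuous martingale, and $d\la L\ra_t=dt$ on $I$.
Since $a^2=\1_I$, every solution is a continuous local martingale that starts at
zero and has the deterministic quadratic variation $\int_0^\cdot\1_I(s)\,ds$. By
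L\'evy's characterization, this determines its law.
\end{proof}

\end{document}
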